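\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{thmplanar}{Theorem~\ref{thm:planar}}
\newtheorem*{thmlayers}{Theorem~\ref{thm:layers}}

\newcommand{\proc}[1]{\textnormal{\scshape#1}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\HH}{\mathrm{H}}

\title{Keep It Flat: Optimal Dynamic Connectivity on a Planar Host}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The edges of a fixed host graph are switched on and off, and a query
asks whether two vertices are connected by edges that are on. For planar
hosts, and already for the square grid of a digital image, the time per
operation has been known since the 1990s to lie between
$\Omega(\lg n/\lg\lg n)$ and $O(\lg n)$.

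We close this gap. For every planar host, we give a deterministic
linear-space data structure on the word RAM with amortized update time
and worst-case query time $O(\lg n/\lg\lg n)$.

By contrast, if the grid has two layers, update time $o(\lg n)$ forces
query time $n^{1-o(1)}$, even with amortization and Las Vegas
randomization. This lower bound uses the coloring test of
P\v{a}tra\c{s}cu and Thorup to bound the number of bits per update that one
interval of time must hand to the next.
\end{abstract}

\section{Introduction}

We determine the complexity of fully dynamic connectivity when all edges
come from one fixed planar graph. The logarithmic lower bound for general
graphs turns out to depend on crossings. It holds in a grid with two
layers, and it fails in every planar host.

\subsection{Our Results}

A simple graph $G$ on $n$ vertices, the \emph{host}, is given in advance.
We maintain a spanning subgraph $H$, initially without edges, under the
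following operations:
\begin{description}
\item[$\proc{Insert}(e)$, $\proc{Delete}(e)$:] Add an edge $e$ of $G$ to
  $H$, or remove it from $H$.
\item[$\proc{Connected}(u,v)$:] Report whether $H$ has a path from $u$ to
  $v$.
\end{description}
We write $t_u$ for the update time and $t_q$ for the query time. Words and
memory cells have $\Theta(\lg n)$ bits.

The problem models a network with fixed wiring whose links fail and
recover. The standard example is a black and white image whose pixels
change~\cite{eppstein97}. If pixels are adjacent across sides, the host is
the grid. If they are also adjacent across corners, the host joins each
pixel to its four corners. Both hosts are planar, and changing a pixel
switches at most four edges.

The best upper bound we know of for planar hosts, and for the grid, is the
$O(\lg n)$ of Eppstein et al.~\cite{eittwy92}. Our main result improves it.

\begin{theorem}\label{thm:planar}
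For every planar host, there is a deterministic word-RAM data structure
with $O(n)$ space and preprocessing time, amortized update time
$O(\lg n/\lg\lg n)$, and worst-case query time $O(\lg n/\lg\lg n)$.
\end{theorem}

This is optimal: $\max\{t_u,t_q\}=\Omega(\lg n/\lg\lg n)$ in the cell-probe
model, even for the grid~\cite{eppstein97}. Thus the complexity per
operation is $\Theta(\lg n/\lg\lg n)$.

The theorem does not survive the addition of a second layer.

\begin{theorem}\label{thm:layers}
Let the host be the $s\times s\times 2$ grid, with $n=2s^2$. In the
cell-probe model, $t_u=o(\lg n)$ implies $t_q\ge n^{1-o(1)}$. This holds
for amortized bounds and for Las Vegas data structures.
\end{theorem}

For comparison, any host can be handled in expected amortized time
$O(\lg n(\lg\lg n)^2)$ per operation~\cite{hhkpt23}.

Two questions remain in the plane. We do not make the update bound of
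Theorem~\ref{thm:planar} worst-case, and we do not determine how slow the
queries must be when $t_u=o(\lg n/\lg\lg n)$.

\subsection{Previous Bounds}

In STOC'83, Frederickson~\cite{frederickson85} maintained minimum spanning
trees of plane graphs with update time $O(\lg^2 n)$. In SODA'90, Eppstein,
Italiano, Tamassia, Tarjan, Westbrook and Yung~\cite{eittwy92} reached
$O(\lg n)$ by keeping a spanning tree together with the complementary tree
of the dual. Faster solutions are known when updates go in one direction.
On a planar host, Gustedt~\cite{gustedt98} handles insertions, and
\L{}\k{a}cki and Sankowski~\cite{ls17} handle deletions, in linear total
time.

In STOC'89, Fredman and Saks~\cite{fs89} proved an
$\Omega(\lg n/\lg\lg n)$ bound for maintaining prefix parities. Miltersen
et al.~\cite{msvt94} and Henzinger and Fredman~\cite{hf98} transferred it
to connectivity. They join a pair $a_i,b_i$ to the next pair either
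straight or crosswise, according to the $i$th bit. The host of this
reduction is planar: put $a_i$ at $(i,0)$ and $b_i$ at $(-i,0)$, and draw
the edges $a_ib_{i+1}$ above the axis and $b_ia_{i+1}$ below it.
Eppstein~\cite{eppstein97} obtained the same bound for digital images,
leaving the gap that we close.

In STOC'04, P\v{a}tra\c{s}cu and Demaine~\cite{pd06} raised the lower bound
for connectivity to $\Omega(\lg n)$. In STOC'11, P\v{a}tra\c{s}cu and
Thorup~\cite{pt11} showed that $t_u=o(\lg n)$ forces $t_q\ge n^{1-o(1)}$.
The graphs in both proofs are planar at every moment. However, they change
by arbitrary permutations of strands, so the edges used over time do not
fit in a planar host. Higher bounds are now known for directed
reachability~\cite{ly23,ko26}, but they do not apply to undirected
connectivity.

\paragraph{What one interval tells the next.}
P\v{a}tra\c{s}cu and Thorup use updates to propose a coloring of many
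strands, and a few queries to test it. If the test always passes, then a
short certificate for the memory traffic between two adjacent intervals
must encode the colorings. The result is a logarithmic bound whenever $k$
updates can hide $\Omega(k\lg n)$ bits in the colorings, at many time
scales at once. Theorem~\ref{thm:layers} is their argument, applied to
many small instances that share their colors.

The same count of bits can be made in the
plane. There, $k$ updates reconnect the boundaries of the components in a
pattern that is a planar graph of size $O(k)$. Apart from the locations of
the updates, such a pattern takes only $O(k)$ bits. So the test has little
to verify, and one may hope to pass the effect of $k$ updates to the future
in far fewer than $k$ words. This is only a heuristic, but the data
structure of Theorem~\ref{thm:planar} achieves such a saving. At each of $O(\lg n/\lg\lg n)$ time scales, it
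stores the pattern with $O(\lg\lg n)$ bits per link and reorganizes it
without unpacking it.

Several tools are borrowed: the primal and dual trees of~\cite{eittwy92},
Euler tours for connectivity~\cite{hk99}, periodic rebuilding~\cite{bs80},
table lookup on small pieces~\cite{gt85,dietz89}, and compression by
separators~\cite{bbk03}. The new parts are a hierarchy whose levels can be
rebuilt in sublinear time, and a way to find a replacement edge from
constant-size summaries of faces.

\section{Simulating Adjacent Intervals}

Let cells have $w=O(\lg n)$ bits, and let an address fit in a cell. We
assume that every write is preceded by a read of the same cell. Our lower
bound involves finitely many operation sequences. We can therefore fix the
coins of a Las Vegas data structure so that it is correct on all of them,
without increasing its expected cost on the hard distribution.

Fix the memory at some moment. It is followed by an interval $A(X)$ of
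operations determined by $X$, and then by an interval $B(Y)$ determined by
$Y$. Assume that every $B(Y)$ may legally follow every $A(X)$. Let $W_A$ be
the set of cells written in the first interval, and $R_B$ the set of cells
read in the second. The next lemma is the nondeterministic simulation
of~\cite{pt11}, phrased as an encoding.

\begin{lemma}[\cite{pt11}]\label{lem:sim}
For any distribution on $(X,Y)$, there is a prefix-free certificate
$Z(X,Y)$ of expected length
$O\big(1+\E[\,w|W_A\cap R_B|+|W_A\cup R_B|\,]\big)$
with the following property. If $Z(X,Y)=Z(X',Y')$, then the queries of
$B(Y)$ get the same answers after $A(X')$ as after $A(X)$.
\end{lemma}

\begin{proof}
The certificate lists the cells of $W_A\cap R_B$, with their contents at
the end of the first interval. It also names a function $h$ on addresses
that is $0$ on $W_A\setminus R_B$ and $1$ on $R_B\setminus W_A$. We take the
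first such function in a sequence of random functions. The expected index
is at most $2^{|W_A\cup R_B|}$, so it is written with
$O(1+|W_A\cup R_B|)$ bits in expectation. We fix the sequence by averaging.

Suppose the two certificates agree, and consider a cell read by $B(Y)$
after $A(X)$. If it is listed, $A(X)$ and $A(X')$ leave the same contents
in it. Otherwise $h$ is $1$ on it, so neither $A(X)$ nor $A(X')$ writes it.
Hence $B(Y)$ runs identically in the two cases.
\end{proof}

\section{Lower Bound for Two Layers}

\begin{thmlayers}
On the $s\times s\times 2$ grid, amortized update time $t_u=o(\lg n)$
implies amortized query time $t_q\ge n^{1-o(1)}$.
\end{thmlayers}

Let $\mu\le n^{1/5}$ be a sufficiently large power of two, and put
$m=\mu(\mu+2)$. Cut out of the grid $P=\lfloor s/m\rfloor^2=\Theta(n/\mu^4)$
tiles of size $m\times m\times 2$.

A tile can simulate any graph on $m$ vertices. Vertex $i$ consists of row
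$i$ of the lower layer and column $i$ of the upper layer, joined at
position $(i,i)$. The edge $\{i,j\}$ with $i<j$ is the grid edge between
the layers at position $(i,j)$. The first $\mu$ vertices are called
\emph{colors}. We extend their rows and columns across the tile borders, so
that each color is one vertex shared by all tiles.

The other vertices of a tile form \emph{stages} $0,\dots,\mu$, each with
$\mu$ vertices. Stage $0$ is matched permanently to the colors. Stage $j-1$
is matched to stage $j$ by a permutation $\pi_j$, chosen separately in each
tile. Thus every vertex is connected to exactly one color, its \emph{true}
color.

A \emph{round} at index $j$ replaces $\pi_j$ by a fresh uniform permutation
in every tile, and then tests stage $j$ as in~\cite{pt11}. The test joins
each vertex of stage $j$ to a proposed color. For $c=2,\dots,\mu$, it then
asks whether colors $c-1$ and $c$ are connected, and joins them in the
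first tile. Finally it removes the edges it added. All answers are negative
if and only if every proposed color is true. Indeed, a false proposal
connects two colors $a<c$, and this is reported at step $c$.

The hard distribution always proposes the true colors. A \emph{pass}
consists of one round at each index, in bit-reversal order~\cite{pd06}. It
has $O(\mu^2P)$ updates and at most $\mu^2$ queries. We run enough passes
to make the cost of the initial wiring negligible.

Place a perfect binary tree over the rounds of a pass. For an internal
node, let $A$ and $B$ be the intervals of its two children.

\begin{lemma}\label{lem:node}
If $A$ and $B$ have $k$ rounds each, then
$\E[\,w|W_A\cap R_B|+|W_A\cup R_B|\,]=\Omega(kP\mu\lg\mu)$.
\end{lemma}

We first sum the lemma over the tree. Let $T$ be the expected cost of the
pass. Charge each cell of $W_A\cap R_B$ to its first read in $B$. That read
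and the preceding write of the cell determine the node, so the
intersections sum to at most $T$ in expectation. The unions sum to at most
$T\lg\mu$, and the values of $k$ sum to $\frac{\mu}{2}\lg\mu$. Hence
$T=\Omega(\mu^2P\lg^2\mu/\lg n)$, which gives
\[
  t_u+t_q/P=\Omega(\lg^2\mu/\lg n).
\]
If $t_u=o(\lg n)$, choose $\mu=n^{o(1)}$ with
$\lg^2\mu/\lg n=\omega(t_u+1)$. Then $t_q=\Omega(P)\ge n^{1-o(1)}$.

\paragraph{Proof of Lemma~\ref{lem:node}.}
Fix all permutations drawn outside $A$. Let $X$ be those drawn in $A$, and
let $Y$ be the colorings proposed in $B$. The matchings that $B$ deletes
were inserted before $A$ began, so every $Y$ may follow every $X$. In the
hard distribution, $Y$ is the sequence $Y(X)$ of true colorings.

Suppose $X$ and $X'$ have the same certificate. By Lemma~\ref{lem:sim}, the
proposals $Y(X)$ also pass their tests after $A(X')$, so $Y(X)=Y(X')$.
Thus the certificate determines $Y$, and its expected length is at least
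$\HH(Y)$.

By bit reversal, the indices used in $A$ and in $B$ alternate in sorted
order, starting with $A$. Let $j$ be an index of $B$, and $j'$ the index of
$A$ just below it. The permutations $\pi_{j'}$ do not affect the tests at
indices below $j'$. They make the coloring of stage $j$ uniform among
$\mu!$ possibilities, independently in each tile. Hence
$\HH(Y)=kP\lg(\mu!)=\Omega(kP\mu\lg\mu)$. \qed

\section{Upper Bound for Planar Hosts}

\begin{thmplanar}
On a planar host, updates take amortized time $O(\lg n/\lg\lg n)$ and
queries take worst-case time $O(\lg n/\lg\lg n)$, with linear space and
preprocessing.
\end{thmplanar}

We will maintain the closed curves that bound the components. They are the
cycles of a permutation, which leads to the following problem.

Let $\Gamma$ be a planar directed graph with all in-degrees and out-degrees
at most $2$. Loops are allowed. Its vertices are called \emph{elements}.
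Let $\sigma$ be a permutation of the elements such that $(x,\sigma(x))$ is
at all times an arc of $\Gamma$. Each element has a \emph{label},
consisting of a weight in $\mathbb{Z}_3$ and a mark bit. The operations
are:
\begin{description}
\item[$\proc{Swap}(x,y)$:] Exchange $\sigma(x)$ and $\sigma(y)$.
\item[$\proc{Relabel}(x,\ell)$:] Change the label of $x$ to $\ell$.
\item[$\proc{Find}(x)$:] Return a name for the cycle of $x$, valid until
  the next update. Also return the total weight of the cycle, and a marked
  element on it if there is one.
\end{description}

\begin{lemma}\label{lem:cycles}
With $n$ elements, and $O(n)$ space and preprocessing time, \proc{Swap} and
\proc{Relabel} take amortized time $O(\lg n/\lg\lg n)$, and \proc{Find}
takes worst-case time $O(\lg n/\lg\lg n)$.
\end{lemma}

The lemma is proved in Section~\ref{sec:cycles}. Here we deduce the theorem
by implementing each connectivity operation with $O(1)$ of these
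operations.

\paragraph{Faces as cycles.}
Discard the isolated vertices of $G$. Draw $G$ with straight edges on a
polynomial-size grid, which takes linear time~\cite{schnyder90}. After a
shear, no edge is horizontal. Each edge gives two \emph{darts} $d$ and
$\bar d$, one in each direction. Let $\rho(d)$ be the next dart
counterclockwise around the tail of $d$. The \emph{corner} of $d$ is the
counterclockwise angle from $\rho^{-1}(d)$ to $d$, which is the full angle
at a vertex of degree one. For a subgraph $H$, define
\[
  \sigma_H(d)=\begin{cases}
    \rho(\bar d) & \text{if the edge of $d$ is in $H$,}\\
    \rho(d)      & \text{otherwise.}
  \end{cases}
\]
Switching an edge is the operation $\proc{Swap}(d,\bar d)$.

Let $\Gamma$ have the darts as elements, with both possible arcs out of
each. Place each dart in its corner, close to the vertex. One arc out of
$d$ crosses the edge of $d$ near its tail, and the other runs along the
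right side of that edge. The four arcs belonging to an edge thus bound a
thin quadrilateral around it. So $\Gamma$ is planar, with in-degrees and
out-degrees $2$.

We regard each component of $H$ as a plane graph on its own, with its own
faces and its own outer face. A cycle of $\sigma_H$ walks around one face
of one component, and visits exactly the darts with tails in the component
and corners in that face. We identify the face with the cycle.

Let $h(d)\in\{0,1,2\}$ be the number of horizontal directions in the corner
of $d$. Give $d$ the weight $h(d)-1$ if its edge is in $H$, and $h(d)$
otherwise.

\begin{claim}\label{cl:outer}
The weights on a cycle of $\sigma_H$ sum to $2$ for an outer face, and to
$-2$ for any other face.
\end{claim}

\begin{proof}
Let $\theta(d)$ be the size of the corner of $d$, and let
$\varphi(d)\in(0,\pi)$ be the inclination of the line through its edge.
Then $\theta(d)=\pi h(d)+\varphi(d)-\varphi(\rho^{-1}(d))$. The dart
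$\rho^{-1}(\sigma_H(d))$ lies on the same edge as $d$, so the $\varphi$
terms cancel around a cycle. Thus $\pi$ times the total weight is the sum
of the angles of the face, minus $\pi$ times the length of its boundary
walk. By the angle sum formula for polygons, this is $2\pi$ for the outer
face and $-2\pi$ for a bounded face.
\end{proof}

Since $2\not\equiv-2\pmod 3$, \proc{Find} tells us whether a face is outer.

\paragraph{The invariant.}
We keep a spanning forest $F$ of $H$, and apply Lemma~\ref{lem:cycles} to
both $\sigma_F$ and $\sigma_H$. A tree has a single face. Hence $u$ and $v$
are connected if and only if darts leaving them lie on the same cycle of
$\sigma_F$. This answers the queries.

In each component of $H$, the edges outside $F$ form a spanning tree of the
dual graph. Root this tree at the outer face. Every other face $f$ has a
\emph{parent edge}, and we mark the dart of that edge which lies on $f$. No
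other darts are marked. The marks are determined by $H$ and $F$, and
\proc{Find} returns the parent edge of a face.

\paragraph{Updates.}
Switching an edge $e$ in $H$ takes one swap and two changes of weight.
Switching it in $F$ takes one swap. It remains to maintain $F$ and the
marks. There are five cases.
\begin{enumerate}
\item \emph{We insert $e$ between two components.} Add $e$ to $F$. The edge
  lies in one face of each component, and these two faces merge. At least
  one of them is outer, since two components cannot each lie in a bounded
  face of the other. So one dual tree is attached by its root to the other,
  and no mark changes.

\item \emph{We delete a bridge.} We recognize this case by both darts of
  $e$ lying on the same face. It is the reverse of case~1, so we remove $e$
  from $F$ and keep the marks.

\item \emph{We insert $e$ inside a component.} A face splits into two,
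  which $e$ joins in the dual tree. One of them is outer or inherits the
  old mark. The other is bounded and has no mark, and we mark its dart of
  $e$. All other parent edges stay the same.

\item \emph{We delete $e\notin F$.} This is the reverse of case~3, so we
  only erase the mark of $e$.

\item \emph{We delete $e\in F$, and it lies between faces $f_1\ne f_2$.}
  Remove $e$ from $F$. By the duality of cuts and cycles, the edges of
  $H-e$ that reconnect $F$ are exactly those on the dual tree path from
  $f_1$ to $f_2$. This path contains the parent edge of $f_1$ or that of
  $f_2$. We find the at most two candidates and test them with queries to
  $\sigma_F$. Say the parent edge $g$ of $f_1$ works. Add $g$ to $F$, erase
  its mark, and delete $e$ from $H$. In the dual tree, the subtree of $f_1$
  is detached and its root is merged with $f_2$. As $g$ was on the path,
  $f_2$ is not in this subtree. Hence all remaining marks are correct.
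\end{enumerate}
Each case uses $O(1)$ operations on $O(n)$ elements, which proves
Theorem~\ref{thm:planar}. \qed

\section{Maintaining the Cycles}\label{sec:cycles}

We now prove Lemma~\ref{lem:cycles}. Assume $n$ is large, and let
\[
  b=\lceil\lg^{1/4}n\rceil,\qquad R=8b^3 .
\]
Call a string \emph{short} if it has $O(R\lg R)=o(\lg n)$ bits. We use a
fixed number of polynomial-time functions on short strings. They are
tabulated in $n^{o(1)}$ time, and each evaluation then takes constant time.

\subsection{Levels, runs and boxes}

The structure has levels $0,\dots,L$. Level $j$ holds at most $N_j$
\emph{items}, where $N_0=n$ and $N_{j+1}=cN_j/b$ for a constant $c$ fixed
below. The last level is the first one with $N_L\le R$, so
$L=O(\lg n/\lg\lg n)$.

An item is a path $x,\sigma(x),\sigma^2(x),\dots$ of distinct elements. On
level $0$, every element is an item. We maintain three invariants.
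\begin{itemize}
\item Each cycle of $\sigma$ is either absent from a level, or partitioned
  into items of that level. An item has a record with pointers to its
  successor and predecessor. The record also holds its label: the total
  weight of its elements, and whether any of them is marked.
\item A cycle that is present on a level is either \emph{open} or
  \emph{parked} there. A parked cycle has at most $R$ items and is absent
  from all higher levels. All cycles on level $L$ are parked.
\item The items of an open cycle on level $j$ are divided into \emph{runs}
  of consecutive items. Each run forms one item of level $j+1$, the
  \emph{parent} of its members. Level $j+1$ has no other items.
\end{itemize}

We will regroup $N_j$ items into new runs in $O(N_j/b)$ time, so we cannot
give every item a parent pointer. Instead we use boxes.

A \emph{box} is a sequence of at most $R$ items of one level, divided into
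intervals. A short string records the division and the labels. An interval
is either a whole parked cycle, flagged as such in the string, or belongs
to a run. A run consists of an optional item called its \emph{head},
followed by an optional interval. The parent points to the head and to the
interval. The head points back to the parent. So does an array entry at the
first position of the interval. The other entries of this array are not
initialized or read.

A \emph{plain} box is made by an update, and has explicit pointers between
its items and their positions. A \emph{packed} box is made by a rebuild,
which provides constant-time translation between items and positions in
another way. An item that has become a head or entered a plain box since
the last rebuild of its level follows its explicit pointer. Any other item
either lies in a packed box, or lies in no box and belongs to a parked
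cycle.

It follows that in constant time we can test whether an item is parked,
find its parent, compute the label of a run, find a marked member of a run,
and cut an interval in two. Whenever the label of an item changes, we also
change it in its box.

\subsection{Queries and updates}

For $\proc{Find}(x)$, follow parents from $x$ to the level where its cycle
is parked. Walk around the at most $R$ items of the cycle. The name is the
smallest address among their records, and the weight is the sum of their
weights. If one of them is marked, descend through marked members to a
marked element. This takes $O(L+R)$ time.

Updates use a procedure $\proc{Expose}(x)$. It opens the cycle of $x$ on
all levels below $L$, and makes $x$ the last element of its item on every
level. It has two passes.

\emph{Opening.} Let $j$ be the level on which the cycle is parked. If
$j<L$, put its items in cyclic order into a new plain box, as a single run.
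Create the parent of this run, which is its own successor. This is a parked
cycle with one item on level $j+1$, and we repeat until we reach level $L$.
The first step takes $O(R)$ time and each later step takes $O(1)$.

\emph{Cutting.} We go through the levels $j=0,\dots,L-1$. On level $j$ we
have an item $X$ that ends in $x$. We may also have a new item $X'$, just
split off the end of $X$, which is not yet in a run. On level $0$ there is
no $X'$. Let $Y$ be the parent of $X$.
\begin{itemize}
\item If there is no $X'$ and $X$ is last in its run, then $Y$ already ends
  in $x$. We continue with $Y$ alone.
\item Otherwise we split $Y$. It keeps its run up to and including $X$. A
  new item $Y'$ is inserted after it. The run of $Y'$ has $X'$ as its head,
  if $X'$ exists, followed by what remains of the interval of $Y$. We
  recompute the two labels and continue with $Y$ and $Y'$.
\end{itemize}
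Each step takes constant time.

For $\proc{Swap}(x,y)$, expose $x$ and $y$. Then, on each level, exchange
the successors of the items that end in $x$ and in $y$. No link inside an
item or a run changes, so the invariants are preserved. For
$\proc{Relabel}(x,\ell)$, expose $x$ and recompute the labels of its
ancestors.

An item is \emph{dirty} if, since the last rebuild of its level, it has
been created, put in a plain box, or given a new successor or label. Each
level keeps a list of its dirty items. An update takes $O(L+R)$ time, makes
$O(L+R)$ items dirty, and adds at most four items to each level.

\begin{lemma}\label{lem:rebuild}
Level $j<L$ can be rebuilt in $O(N_j/b)$ time plus amortized constant time
per dirty item. The rebuild keeps the items of the level and replaces its
boxes and runs. Afterwards all boxes are packed, no item is dirty, and
there are at most $c_0N_j/b$ runs, where $c_0$ is an absolute constant.
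\end{lemma}

Let us finish the analysis before proving this. When level $j$ is rebuilt,
all higher levels are discarded. Level $j+1$ starts anew with one dirty
item per run, and is rebuilt in turn unless it is the last level. The same
procedure, with all elements dirty, initializes level $0$ in $O(n)$ time.

We schedule a rebuild of level $j$ when $\lceil N_j/b\rceil$ updates have
passed since its last rebuild. If several levels are due, we take the
lowest. Level $j+1$ then never has more than
$c_0N_j/b+4\lceil N_j/b\rceil$ items. We may therefore set $c=c_0+8$.

Restarting the higher levels costs
$O(N_{j+1}+N_{j+2}+\cdots)=O(N_j/b)$. So, apart from the dirty items of
level $j$, a scheduled rebuild costs $O(1)$ for each update since the
previous one. The dirty items are charged to the updates that made them
dirty. The amortized update time is thus $O(L+R)=O(\lg n/\lg\lg n)$.

\subsection{Rebuilding a level}

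It remains to prove Lemma~\ref{lem:rebuild}. Fix a level, and write $N$ for
its capacity $N_j$. From the moment the level is started until it is
discarded, its items are only added or split. They are never merged or
removed.

\paragraph{The history graph.}
We maintain a directed graph $K$ on the items. Whenever $Y$ becomes the
successor of $X$, we add the arc $(X,Y)$ if it is not already present. When
$X$ is split into $X$ and $X'$, we move the arcs leaving $X$ to $X'$ and
add the arc $(X,X')$. Arcs are not deleted when successors change.

\begin{claim}\label{cl:minor}
The graph $K$ is planar, and its in-degrees and out-degrees are at most $2$.
\end{claim}

\begin{proof}
The items are vertex-disjoint paths of $\Gamma$. Every arc $(X,Y)$ of $K$
comes from an arc of $\Gamma$ that leads from the last element of $X$ to
the first element of $Y$. This remains true under splitting. It gives the
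degree bounds, and contracting the paths shows that $K$ is a minor of
$\Gamma$.
\end{proof}

By the degree bounds, maintaining $K$ adds constant time to each step of an
update.

\paragraph{Chunks.}
Some items are assigned to disjoint sets called \emph{chunks}. The others
are \emph{loose}. Each chunk has at least $b$ items and induces a connected
subgraph of $K$, ignoring directions. When an item in a chunk is split, the
new item joins the same chunk, which preserves connectivity. All other new
items are loose. Immediately after a rebuild, two more properties hold:
\begin{enumerate}
\item[(a)] Every chunk has at most $8b$ items.
\item[(b)] A cycle with a loose item consists entirely of loose items, has
  fewer than $b$ items, and is parked.
\end{enumerate}

Let $V\le N/b$ be the number of chunks. The \emph{chunk graph} joins two
chunks if an item of one has its successor in the other. It is a minor of
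$K$. By Claim~\ref{cl:minor} it is planar, so it has $O(V)$ edges.

A chunk has a record, which is changed only by rebuilds. Its items occupy
numbered \emph{slots}. An array maps slots to items, and each item knows
its chunk and slot. The record has a \emph{neighbor list} of the distinct
chunks that contain successors of its items, possibly including itself. It
also has one short string. For each slot, this string gives the label of
the item, the slot of its successor, and the position of the successor's
chunk in the neighbor list.

This uses $O(\lg b)$ bits per item, and the neighbor lists have total
length $O(V)$. Thus the successors and labels of all items in chunks can be
read in $O(N/b)$ time.

\paragraph{Step 1: placing the loose items.}
Find the connected components of the subgraph of $K$ induced by the items
that are both loose and dirty. If a component is adjacent to a chunk, add
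it to one such chunk. Otherwise, if it has at least $b$ items, make it a
new chunk. Otherwise leave it loose. This takes constant time per dirty
item.

We verify (b). Suppose a cycle has a loose item that is not dirty. That
cycle was parked at the previous rebuild and has not been opened since, so
it is unchanged and satisfies (b). In any other cycle, all loose items are
dirty. If one of them stays loose, its component is adjacent to no chunk,
so it contains the whole cycle. The cycle then has fewer than $b$ items,
all loose. We park it simply by putting it in no box.

\paragraph{Step 2: splitting large chunks.}
Consider a chunk with $z>8b$ items. Take a spanning tree of it in $K$,
rooted at a leaf, so that every node has at most three children. Going
bottom-up, cut off a subtree as soon as it has at least $b$ items. It then
has at most $3b$. Merge the remainder, which has fewer than $b$ items, into
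an adjacent piece. In $O(z)$ time we get connected chunks of sizes between
$b$ and $4b$. This restores (a).

To pay for it, give a chunk of size $z$ the potential $\max\{0,z-4b\}$. An
item that joins a chunk by a split or in Step~1 is dirty, and raises the
potential by at most one. Splitting the chunk releases at least $z/2$.

\paragraph{Step 3: repairing the records.}
Assign slots to the items that are new to their chunks. The entries that
need rewriting belong to dirty items, items moved in Step~2, and the
predecessors of these items. Their number is already paid for. Group them
by chunk.

For each chunk, load its neighbor list into a scratch array indexed by
chunks. Each entry can then be rewritten in constant time, appending a new
neighbor if necessary. The list has length at most $16b$ during this
process. Finally, use table lookups to find the neighbors that are no
longer used and to renumber the others, and clear the scratch array. The
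time is constant per rewritten entry, plus $O(V)$ for scanning the old
lists.

\paragraph{Step 4: forming the boxes.}
We use the following form of the planar separator theorem, due to
Aleksandrov and Djidjev~\cite{ad96}. Given a planar graph with $V$ vertices
and a number $r\ge1$, one can find in $O(V)$ time a set of $O(V/\sqrt r)$
vertices whose removal leaves components of at most $r$ vertices. The
embedding that this needs is also found in linear time~\cite{ht74}.

Apply this to the chunk graph with $r=b^2$. Each remaining component
becomes a packed box, and each removed chunk becomes a packed box by
itself. A box has at most $8b\cdot b^2=R$ items. A successor link between
different boxes has an end in a removed chunk. The number of such links is
therefore at most $2\cdot 8b\cdot O(V/b)=O(N/b)$.

Number the chunks within each box. Store with each chunk its box and its
number, and with each box an array of its chunks. An item of the box is now
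identified by a pair (chunk number, slot).

For each chunk, scan its neighbor list and build a short string that
translates every neighbor to its chunk number, or to ``outside the box.''
One lookup applies this translation to the string of the chunk.
Concatenating the results gives a short string that describes all labels
and all successor links within the box. Over all boxes this takes $O(V)$
time.

Within a box, the successor links form disjoint paths and cycles. One more
lookup orders the items so that every maximal path and every cycle is an
interval. It returns the division into intervals, the labels in this order,
and the bijection between positions and pairs (chunk number, slot), all as
short strings. Together with the chunk and slot arrays, this gives the
promised constant-time translation between items and positions. We have not
visited the items individually.

\paragraph{Step 5: forming the runs.}
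Flag the cycles that lie inside a box as parked. They have at most $R$
items, as required. Every maximal path becomes a run without a head. Each
run ends in a link between different boxes, so there are $O(N/b)$ runs.
Erase the explicit head and plain-box pointers, which belong only to dirty
items, and empty the dirty list.

We enumerate the runs in constant time each by table lookup. For each run,
we create its parent, compute its label, and set the pointers between the
two. To find the successor of a parent, take the last item of its run,
follow the successor pointer in its record, and find the parent of that
item. This takes $O(N/b)$ time in total, and completes the proof of
Lemma~\ref{lem:rebuild}. \qed

\paragraph{Space.}
A level uses $O(1)$ words per item and $O(b)$ words per chunk. A box uses
space proportional to its number of items. Between rebuilds, an item lies
in at most one packed box and enters at most one plain box. Level $j$ thus
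uses $O(N_j)$ words, and the total is $O(n)$. This completes the proof of
Lemma~\ref{lem:cycles}. \qed

\end{document}
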